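\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\subgp}[1]{\langle{#1}\rangle}

\begin{document}

\title{A counting proof of Hamidoune's $5/3$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite subset of a group and put $G=\subgp{A^{-1}A}$.
Hamidoune proved that if $A^{-1}A\neq G$ and $|A^{-1}A|<5|A|/3$, then
$|A^{-1}A|=3|H|$ for some subgroup $H\subset A^{-1}A$, and $A^{-1}A$ is
invariant under a normal subgroup $K$ of $G$ of index at most $2$ in $H$.
We give a short proof that uses only inclusion--exclusion and double
counting. The left translates of $A$ fall into classes arranged along a
cycle or a line. Then $H$ is the stabilizer of an edge, and $K$ is the
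kernel of the action of $G$.
\end{abstract}

\maketitle

\section{Introduction}

For subsets $X,Y$ of a group, write
$$XY=\{xy : x\in X,\ y\in Y\}\quad\text{and}\quad X^{-1}=\{x^{-1}: x\in X\}.$$

In an abelian group, a finite set $XY$ with $|XY|\le |X|+|Y|-2$ is a union
of cosets of a non-trivial subgroup, by Kneser's Theorem \cite{kneser}.
Olson \cite{olson} showed that this fails in general groups. More survives
when the two factors are related. Freiman \cite{freiman} described the sets
with $|A^2|<1.6|A|$, and Tao \cite{tao} treated those with
$|A^{-1}A|<\frac{1+\sqrt5}{2}|A|$. Hamidoune \cite[Theorem 5.1]{two} went
beyond the golden ratio with the following result:

\smallskip
{\em Let $A$ be a finite subset of a group and put $G=\subgp{A^{-1}A}$. If
$|A^{-1}A|<\min(|G|,5|A|/3)$, then there are a normal subgroup $K$ of $G$
and a subgroup $H$ such that $K\subset H\subset A^{-1}A$, $2|K|\ge|H|$,
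$$A^{-1}AK=KA^{-1}A=A^{-1}A\quad\text{and}\quad 6|K|\ge |A^{-1}A|=3|H|.$$}

His proof develops the theory of isoperimetric atoms, deduces that $A$ lies
in two left cosets or two right cosets of a subgroup, and examines each case
through a series of coset estimates. The closest later work is that of Lev
\cite{lev}, who describes $A$ itself under the same bound. Lev's argument
combines the Kemperman--Wehn Theorem, a double induction, a numerical
analysis of the representation function and a further division into cases.

We prove Hamidoune's theorem in Sections \ref{prelim}--\ref{period} by
counting intersections of translates of $A$. The proof needs no atoms, no
induction and no addition theorem. Call two left translates of $A$ twins if
they meet the same left translates. We show that the twin classes form a
cycle or a line, and we read $H$ and $K$ off the action of $G$ on this graph.
This also shows that $A^{-1}A$ is invariant under $H$ itself, and that $G/K$
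is cyclic or dihedral.

Both possibilities occur. The first is illustrated by
$\{0,1\}\subset\mathbb Z$. For the second, let $s,t$ be involutions
generating the infinite dihedral group, and put $H=\{1,s\}$ and
$A=H\cup tH$. Then $|A|=4$, and $A^{-1}A=H\cup HtH$ has six elements. This
example is missing from the arXiv version of \cite[Theorem 1]{lev}, which
places $A$ either in one coset of a finite subgroup $H$, or in $aH\cup bH$
with $a^{-1}b$ normalizing $H$. Indeed, in the infinite dihedral group every
non-trivial finite subgroup has order $2$ and is its own normalizer.
Corollary \ref{class} gives the classification with the dihedral case
included.

Some ingredients are borrowed. Lemma \ref{overlap} is the standard overlap
argument, which underlies the work of Freiman and Tao; Lev uses a version of
it to produce periods. The inequality $u+v\le m$ in Lemma \ref{disjoint} is
the box principle of \cite{lev}. Treating a product set through a group
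acting on an incidence structure is the point of view of DeVos \cite{devos},
in whose work cyclic and dihedral configurations also appear. No result of
these papers is assumed. Our contribution is the count in Lemma
\ref{disjoint}, Lemma \ref{three}, and the passage from them to the cycle.

The paper \cite{two} also contains a Kneser type statement, which our main
proof does not use. For completeness we prove it in Section \ref{kn}. That
section only condenses Hamidoune's own argument.

\section{Preliminaries}\label{prelim}

In this section and the next, $G$ is a group generated by a finite set $A$
with $1\in A$. We put $n=|A|$ and $Q=A^{-1}A$, and we assume that
$$Q\neq G\quad\text{and}\quad |Q|<5n/3.$$

The elements of $G$ will be called {\em points}, and the sets $gA$ with
$g\in G$ will be called {\em blocks}. By left multiplication, $G$ acts
transitively on points and on blocks. The blocks through a point $x$ are the
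sets $xa^{-1}A$ with $a\in A$. Their number $m$ is finite and independent of
$x$, and
\begin{equation}\label{star}
\text{the union of the blocks through $x$ is $xQ$.}
\end{equation}
Two blocks are {\em twins} if they meet exactly the same blocks. This is a
$G$-invariant equivalence relation. Twins meet each other, since every block
meets itself.

\begin{lemma}\label{overlap}
Let $B$ and $C$ be blocks.
\begin{itemize}
\item[(a)] If $B$ meets $C$, then $|B\cap C|>n/3$.
\item[(b)] If $|B\cap C|>2n/3$, then $B$ and $C$ are twins.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{star}, $|B\cup C|\le|Q|<5n/3$.

(b) A block meeting $B$ has more than $n/3$ points in $B$, while
$|B\setminus C|<n/3$. Hence it meets $C$. The converse is symmetric.
\end{proof}

\begin{lemma}\label{disjoint}
There are two disjoint blocks.
\end{lemma}

\begin{proof}
Take $y\in G\setminus Q$. For a point $z$, let $u(z)$ be the number of blocks
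containing $1$ and $z$, and let $v(z)$ be the number of blocks containing $y$
and $z$. By \eqref{star}, $u$ and $v$ have supports $Q$ and $yQ$, and no block
contains both $1$ and $y$. Thus $u(z)+v(z)\le m$ for every $z$. Since
$\sum_z u(z)=\sum_z v(z)=mn$, we get $|Q\cup yQ|\ge 2n$, and hence
$$|Q\cap yQ|\le 2|Q|-2n<4n/3.$$
Summing over the blocks $B$ through $1$ and the blocks $C$ through $y$, we
obtain
$$\sum_{B,C}|B\cap C|=\sum_z u(z)v(z)\le \frac{m^2}{4}\,|Q\cap yQ|
<m^2\cdot\frac n3 .$$
One of the $m^2$ terms on the left is therefore less than $n/3$. By Lemma
\ref{overlap}(a), it is zero.
\end{proof}

\section{A cycle of twin classes}

\begin{lemma}\label{three}
Let $B,C,D$ be blocks meeting $A$. Assume that $B\cap C=\emptyset$ and that
$D$ is a twin of neither $B$ nor $C$. Then $D$ is a twin of $A$, and
\begin{equation}\label{sum}
|A\cap B|+|A\cap C|+|A\cap D|>5n/3.
\end{equation}
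\end{lemma}

\begin{proof}
The sets $A\cap B$, $A\cap C$ and $A\cap D$ each contain more than a third of
$A$, so they are not pairwise disjoint. Exchanging $B$ and $C$ if necessary,
we may take $x\in A\cap B\cap D$. Then $A\cup B\cup D\subset xQ$.

If $D$ were disjoint from $A\cap C$, we would have
$$|B\cup D|\le |xQ|-|A\cap C|<4n/3,$$
and $D$ would be a twin of $B$ by Lemma \ref{overlap}(b). So there is a point
$y\in A\cap C\cap D$, and $A\cup C\cup D\subset yQ$. It follows that
\begin{align*}
10n/3&>|xQ\cup yQ|+|xQ\cap yQ|\\
&\ge |A\cup B\cup C|+|A\cup D|\\
&=5n-|A\cap B|-|A\cap C|-|A\cap D|,
\end{align*}
which is \eqref{sum}. Since $|A\cap B|+|A\cap C|\le n$, we get
$|A\cap D|>2n/3$. By Lemma \ref{overlap}(b), $D$ is a twin of $A$.
\end{proof}

Write $[B]$ for the twin class of a block $B$. Let $\Gamma$ be the graph whose
vertices are the twin classes, two distinct classes $[B]$ and $[C]$ being
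adjacent when $B$ meets $C$. By the definition of twins, this does not depend
on the representatives. The group $G$ acts on $\Gamma$, transitively on the
vertices. In particular all classes consist of the same number $\ell$ of
blocks. This number is finite, since only finitely many blocks meet $A$.

\begin{proposition}\label{cycle}
The graph $\Gamma$ is a cycle of length at least $4$ or a two-way infinite
path. Moreover $\ell<3m/5$.
\end{proposition}

\begin{proof}
For $g\in G$ and $a\in A$, the blocks $gA$ and $gaA$ share the point $ga$. As
$A$ generates $G$, the graph $\Gamma$ is connected. By Lemma \ref{disjoint} it
is not complete, so some vertex has two non-adjacent neighbours. By
transitivity, $[A]$ has two such neighbours $[B]$ and $[C]$, and by Lemma
\ref{three} it has no others. Thus $\Gamma$ is connected, $2$-regular and not
a triangle. This proves the first assertion.

Split the $3\ell$ blocks meeting $A$ into $\ell$ triples, each with one block
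from each of $[B]$, $[C]$ and $[A]$. Every triple satisfies \eqref{sum}. Hence
$$\ell\cdot\frac{5n}{3}<\sum_{E\text{ a block}}|A\cap E|=mn.\qedhere$$
\end{proof}

\section{Periodicity}\label{period}

\begin{theorem}\label{main}
Let $A$ be a finite subset of a group. Put $Q=A^{-1}A$ and $G=\subgp{Q}$, and
assume that $|Q|<\min(|G|,5|A|/3)$. Then there are a normal subgroup $K$ of
$G$ and a subgroup $H$ such that $K\subset H\subset Q$, $2|K|\ge|H|$,
$$QK=KQ=Q\quad\text{and}\quad 6|K|\ge|Q|=3|H|.$$
Moreover $QH=HQ=Q$, the set $A$ lies in two left cosets of $H$, and $G/K$ is
cyclic or dihedral.
\end{theorem}

\begin{proof}
Replacing $A$ by $a^{-1}A$ with $a\in A$ does not change $Q$. So we may assume
that $1\in A$. Then $A\subset Q\subset\subgp{A}$, so $A$ generates $G$ and
Proposition \ref{cycle} applies.

The $m$ blocks through a point $x$ meet pairwise. Since $\Gamma$ has no
triangle and $\ell<m$, they belong to exactly two classes, which form an edge
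$e(x)$ of $\Gamma$. Each of these two classes has at least $m-\ell>\ell/2$
blocks through $x$. Therefore, if $e(x)$ and $e(y)$ have a common vertex, some
block of that class contains both $x$ and $y$. The converse is clear, so
\eqref{star} gives
\begin{equation}\label{Q}
Q=\{y\in G : e(y)\text{ and }e(1)\text{ have a common vertex}\}.
\end{equation}

Let $H$ be the stabilizer of the edge $e(1)$. As $e(y)=y\,e(1)$, the non-empty
fibres of $e$ are the left cosets of $H$. Every edge $\{[B],[C]\}$ is a value
of $e$, taken at any point of $B\cap C$. Exactly three edges have a vertex in
common with $e(1)$, counting $e(1)$ itself. By \eqref{Q}, the set $Q$ is thus
the union of three distinct left cosets of $H$, one of which is $H$. Hence
$|Q|=3|H|$ and $QH=Q$. Taking inverses gives $HQ=Q$.

Let $K$ consist of the elements of $H$ fixing both ends of $e(1)$. It has
index at most $2$ in $H$, so $QK=KQ=Q$ and $6|K|\ge 3|H|$. An automorphism of
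a cycle or a path that fixes two adjacent vertices is the identity. So $K$ is
the kernel of the action of $G$ on $\Gamma$, and is normal in $G$.

Finally, $G/K$ embeds in the dihedral group $\operatorname{Aut}(\Gamma)$, so
it is cyclic or dihedral. For $x\in A$, the edge $e(x)$ is one of the two
edges at $[A]$, so $A$ lies in two left cosets of $H$.
\end{proof}

The constant $5/3$ cannot be increased, as $\{0,1,2\}\subset\mathbb Z$ shows.

\begin{corollary}\label{class}
A finite subset $A$ of a group satisfies $|A^{-1}A|<5|A|/3$ if and only if,
for some finite subgroup $H$ and some elements $a,c$, one of the following
holds:
\begin{itemize}
\item $A\subset aH$ and $|A|>3|H|/5$;
\item $A\subset aH\cup acH$, $|HcH\cup Hc^{-1}H|=2|H|$ and $|A|>9|H|/5$.
\end{itemize}
\end{corollary}

\begin{proof}
Put $Q=A^{-1}A$. The first condition gives $Q\subset H$, and the second gives
$Q\subset H\cup HcH\cup Hc^{-1}H$. So each is sufficient.

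Conversely, let $|Q|<5|A|/3$. If $Q$ is a subgroup, the first condition holds
with $H=Q$. Otherwise take $H$ from Theorem \ref{main}. Then $|A|>9|H|/5$, so
$A\subset aH\cup acH$ with $a,ac\in A$ and $c\notin H$. Since $c,c^{-1}\in Q$
and $HQH=Q$, we have $Q\setminus H=HcH\cup Hc^{-1}H$. This set has $2|H|$
elements.
\end{proof}

\section{The Kneser type result}\label{kn}

The two alternatives of \cite[Corollary 3.2]{two} are the cases $S=A$ and
$S=A^{-1}$ below. As in the proof given there, $A$ is first translated so as
to contain $1$. The argument is Hamidoune's method of atoms \cite{cayley,two}.
We shorten it by minimizing over $A$ and $A^{-1}$ at once, which removes the
need for his notion of a faithful set.

\begin{theorem}
Let $G$ be generated by a finite set $A$ with $1\in A$. Assume that
$A^{-1}A\ne G$ and $|A^{-1}A|\le 2|A|-2$. Then there are
$S\in\{A,A^{-1}\}$, an element $s\in S$ and a finite subgroup $H$ with
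$\{1\}\neq H\neq G$, such that $x^{-1}Hy\subset S^{-1}S$ whenever $x,y\in S$
are not both in $Hs$. Moreover $|S^{-1}S|>2|HS|-2|H|$.
\end{theorem}

\begin{proof}
Call $(X,S)$ {\em admissible} if $S\in\{A,A^{-1}\}$, the set $X\subset G$ is
finite and non-empty, and $XS\ne G$. Let $\kappa$ be the minimum of $|XS|-|X|$
over admissible pairs. Since $(A^{-1},A)$ is admissible,
$\kappa\le|A^{-1}A|-|A|\le|A|-2$. Choose a minimizing pair $(H,S)$ with $|H|$
least, and translate $H$ on the left so that $1\in H$.

We have $|HS|+|H|\le|G|$. Indeed, if $G$ is finite, put $Y=G\setminus HS$. Then
$YS^{-1}$ misses $H$, so $(Y,S^{-1})$ is admissible and
$|YS^{-1}|-|Y|\le|G|-|H|-|Y|=\kappa$. Hence $|Y|\ge|H|$.

Let $h\in H$, and put $I=H\cap hH$ and $J=H\cup hH$. Then
$$|IS|+|JS|\le 2|HS|=|I|+|J|+2\kappa.$$
As $h\in I$, the pair $(I,S)$ is admissible, so
$|JS|\le|J|+\kappa<2|H|+\kappa\le|G|$. Thus $(J,S)$ is admissible too, which
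forces $|IS|-|I|=\kappa$ and hence $I=H$. So $hH=H$ for all $h\in H$, and $H$
is a subgroup. It is proper because $HS\ne G$. It is non-trivial because
$|HS\setminus S|=\kappa+|H|-|A|\le|H|-2$.

Choose $s\in S$ with $|S\cap Hs|$ least. If $x,y\in S$ and, say, $x\notin Hs$,
then
$$|S\cap Hx|+|S\cap Hy|\ge|S\cap Hx|+|S\cap Hs|\ge 2|H|-|HS\setminus S|>|H|.$$
So for every $h\in H$, the subsets $(Sx^{-1}\cap H)h$ and $Sy^{-1}\cap H$ of
$H$ meet. This gives $x^{-1}hy\in S^{-1}S$.

Finally, $|S^{-1}S|\ge|A|+\kappa$. This follows from the definition of $\kappa$
if $S^{-1}S\ne G$, and from $|G|>|A^{-1}A|$ otherwise. Therefore
$|S^{-1}S|>2\kappa=2|HS|-2|H|$.
\end{proof}

\end{document}
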